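\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{nb}[theo]{Remark}
\newtheorem{lemmeA}{Lemma}
\renewcommand{\thelemmeA}{A.\arabic{lemmeA}}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathcal E}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\d{\,\mathrm d}
\def\eps{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle}

\title[Failure of Haff's law]{The failure of Haff's law for infinite granular gases: the use of momentum and of Galilean invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haff's law predicts that the temperature of a freely cooling granular gas decays like $t^{-2}$. We prove that it fails in the thermodynamic limit. For Newtonian hard disks, with any restitution law and any density, the pressure is not integrable in time. The same is true of the temperature for the planar Boltzmann equation, after an arbitrarily small random perturbation of a homogeneous state. For three-dimensional stochastic hard spheres with saturating collision frequency and random restitution coefficient, the temperature is not $O(t^{-\theta})$ for any $\theta>20/11$. For a finite-range version of that model, in any dimension $d\geq2$, the velocity moments cannot all decay faster than the conjectured cooling law $t^{-2d/(d+2)}$ allows.
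\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the cooling rate of a granular gas which is homogeneous only in a statistical sense and which fills an arbitrarily large box. We show that Haff's law does not describe such a gas. The obstruction is the momentum carried by the long waves of the initial datum, and we give three ways of turning it into a lower bound. None of them requires small inelasticity or molecular chaos.

\subsection{Motivation}
Two smooth grains of unit mass, with relative velocity $u=v-v_\star$ and impact direction $n\in\mathbb S^{d-1}$, leave a collision with velocities
\begin{equation}\label{coll}
v'=v-\frac{1+e}{2}(u\cdot n)n,\qquad v_\star'=v_\star+\frac{1+e}{2}(u\cdot n)n,
\end{equation}
where $e\in[0,1]$ is the restitution coefficient. Momentum is conserved, while $|v|^2+|v_\star|^2$ decreases by $\frac12(1-e^2)(u\cdot n)^2$. We call temperature the mean square velocity $\E(t)$.

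If the gas remains uniform and uncorrelated, and $e<1$ does not depend on the velocities, then $\E'\simeq-c\,\E^{3/2}$. This gives Haff's law $\E(t)\simeq Ct^{-2}$ \cite{Haff}. For the spatially homogeneous Boltzmann equation the law was proved by Mischler and Mouhot \cite{MM}. Alonso and Lods \cite{AL1,AL2} extended it to variable restitution coefficients, the rate being $t^{-5/3}$ for viscoelastic grains, and obtained the corresponding decay of all higher moments. It also holds near homogeneous states in a nearly elastic hydrodynamic regime on a fixed torus \cite{ALT}.

Large systems behave differently. They develop vortices and clusters \cite{GZ}, and their cooling slows down \cite{BE}. Two laws have been proposed for the final stage in dimensions two and three. One is $t^{-d/2}$ \cite{BCDR,NBC}. The other is
\begin{equation}\label{CPY}
\E(t)\simeq C\,t^{-\frac{2d}{d+2}},
\end{equation}
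which Carnevale, Pomeau and Young \cite{CPY} introduced for ballistic aggregation. Simulations give $t^{-1}$ in the plane \cite{NBC} and support $t^{-6/5}$ in space \cite{PJDR}. The connection with sticky particles has been justified in a one-dimensional hydrodynamic limit \cite{JR}. For $d\geq2$ we know of no rigorous result which excludes Haff's law in the thermodynamic limit.

We work on the torus $\T^d_\Lambda=(\R/\Lambda\mathbb Z)^d$, with all constants independent of $\Lambda$. We write $|x|$ for the distance to the origin, $B_r$ for the centred ball, $x_{ij}=x_i-x_j$ and $u_{ij}=v_i-v_j$. Three models are considered.

\begin{enumerate}[(1)]
\item \textbf{Hard disks.} In $\T^2_\Lambda$, take $N\geq\rho\Lambda^2$ disjoint disks of diameter one, in arbitrary positions, with independent standard Maxwellian velocities. A motion is a family of paths, measurable in the initial state, along which the energy does not increase and
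$$\d x_i=v_i\d t,\qquad \d v_i=\sum_{j\neq i}x_{ij}\d\lambda_{ij}.$$
Here the impulse $\lambda_{ij}=\lambda_{ji}$ is a nonnegative measure carried by the times at which $|x_{ij}|=1$. This allows any restitution law and any continuation past an inelastic collapse. We set
$$\E(t)=\frac1N\EE\sum_i|v_i(t)|^2,\qquad \Pi(t)=\int_0^t\E(s)\d s+\frac1N\EE\sum_{i<j}\lambda_{ij}([0,t]).$$
By the virial formula, $\Pi$ is the time integral of the mean pressure, multiplied by $2\Lambda^2/N$.

\item \textbf{The planar Boltzmann equation.} Let $\Lambda$ be an integer and let $G$ be a centred probability density with finite energy. Let $\zeta$ be a smooth probability density supported in $B_1$. The initial datum is
$$f_0(x,v)=G\Big(v-\delta\sum_{z\in(\mathbb Z/\Lambda\mathbb Z)^2}\xi_z\,\zeta(x-z)\,\mathbf e_1\Big),$$
where the $\xi_z$ are independent symmetric signs and $\delta>0$ is arbitrarily small. We consider any nonnegative solution, measurable in the datum, which conserves mass, has nonincreasing energy and satisfies $\partial_t\int vf\d v+\operatorname{div}_x\int v\otimes vf\d v=0$. Here
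$$\E(t)=\Lambda^{-2}\,\EE\iint|v|^2f\d x\d v,\qquad \Pi(t)=\int_0^t\E(s)\d s.$$

\item \textbf{Stochastic hard spheres.} These are particle systems with delocalized collisions, of the kind used to approximate the Boltzmann equation \cite{Bird,LP}. The initial positions form a Poisson process of intensity $\rho$ in $\T^d_\Lambda$, and the velocities are independent standard Maxwellians. The particles fly freely. Each pair $\{i,j\}$ undergoes the collision \eqref{coll} at rate $a_{ij}|u_{ij}\cdot n|\d n$, where $\d n$ is the uniform probability on the sphere and
\begin{equation}\label{rate}
a_{ij}=\chi(x_{ij})(g_i+g_j),\qquad g_i=\frac{M}{M+N_i},\qquad N_i=\sum_k\chi(x_{ik}).
\end{equation}
The kernel $\chi$ is $\mathbf 1_{B_1}$ or $\exp(-|x|)$. The parameter $M\in[2,\infty]$ is the local density above which the collision frequency saturates, as in \cite{MT}; if $M=\infty$ then $g_i=1$. The coefficient $e$ is a function of $|u_{ij}\cdot n|$, or is drawn at each collision from a fixed law $\nu$, as in \cite{BTF}. We set
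$$\langle X\rangle=\frac{\EE X}{\rho\Lambda^d},\qquad \E(t)=\av{\sum_i|v_i(t)|^2},\qquad \mathbf v_p(t)=\av{\sum_i|v_i(t)|^p}^{1/p}.$$
\end{enumerate}

\subsection{Main results}
Haff's law, in its constant or viscoelastic form, predicts that $\Pi$ is bounded. In the plane this is never the case.

\begin{theo}\label{main2}
For hard disks and for the planar Boltzmann equation, there is $C>0$ such that
\begin{equation}\label{EPi}
\max\{\E(t),\Lambda^{-2}\}\geq\exp\big(-C(1+\Pi(t)^2)\big)\qquad\forall t\geq0 .
\end{equation}
Consequently there are $c,t_0>0$ such that $\Pi(t)\geq c\sqrt{\log t}$ whenever $t_0\leq t\leq\Lambda^2$.
\end{theo}

Thus, in the thermodynamic limit, the pressure of hard disks and the temperature of the Boltzmann gas cannot be $O(t^{-\theta})$ for any $\theta>1$. The threshold is the exponent in \eqref{CPY}.

In dimension three the conservation laws no longer suffice, and the collision mechanism has to be used.

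\begin{theo}\label{main3}
Consider stochastic hard spheres with $d=3$, $\chi(x)=\exp(-|x|)$ and $M<\infty$. Assume that $\nu$ has a density which vanishes outside $[0,1]$ and whose square root is Lipschitz on $\R$. Then, for every $\theta>20/11$ and every $A>0$, there is $T>0$ such that
$$\sup_{0\leq t\leq T}(1+t)^\theta\,\E(t)>A\qquad\forall\Lambda\geq T.$$
\end{theo}

In particular, no limit of $\E$ as $\Lambda\to\infty$ obeys Haff's law. The law $\nu$ may be concentrated as close to $e=1$ as one wishes, and $M$ may be arbitrarily large.

For moments of high order we reach the conjectured exponent in every dimension, with no assumption on the restitution coefficient.

\begin{theo}\label{mainp}
Consider stochastic hard spheres with $d\geq2$ and $\chi=\mathbf 1_{B_1}$. Set $q=1$ if $M<\infty$ and $q=d+1$ if $M=\infty$. Let $p>qd$ and define $\kappa$ by $1/\kappa=1/q-d/p$. There are $c,t_0>0$ such that
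\begin{equation}\label{Evp}
\max\{\E(t),\Lambda^{-d}\}\geq c\Big(1+\int_0^t\mathbf v_p(s)\d s\Big)^{-d\kappa}\qquad\forall t\geq0,
\end{equation}
and
\begin{equation}\label{intvp}
\int_0^t\mathbf v_p(s)\d s\geq c\,t^{\frac{2}{2+d\kappa}}\qquad\text{whenever }t_0\leq t\leq\Lambda .
\end{equation}
\end{theo}

For constant $e$, Haff's law would make the integral in \eqref{intvp} grow like $\log t$. It therefore fails for these moments, with or without saturation. If $M<\infty$, then $\kappa\to1$ as $p\to\infty$. Hence a scaling law $\mathbf v_p(t)^2=O(t^{-\theta})$, valid for all $p$ in the thermodynamic limit, forces $\theta\leq2d/(d+2)$. In dimension three this excludes $t^{-3/2}$ as a scaling law for the model.

\begin{nb}
We prove no upper bound, so \eqref{CPY} itself remains open. For hard disks the result concerns the pressure, and Corollary \ref{count} states what it implies for the temperature. Deterministic hard spheres in dimension three are not covered. We do not expect $20/11$ to be optimal.
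\end{nb}

The proofs share one observation. In a region of size $L$ the initial mean velocity is of order $L^{-d/2}$, and removing it requires a time-integrated stress of order $L^{1-d/2}$. This is the heuristic behind \cite{CPY} and behind Saffman's theory of decaying turbulence \cite{Sa}. For $d=2$ all scales contribute equally. They add up as in the matching theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}, which gives Theorem \ref{main2} (Section 3).

For $d\geq3$ one must also show that the large stresses of the early times do not cancel the long waves. In Section 4 we do this by giving a small Galilean boost to a large region and checking that the collision history can hardly detect it. The device is reminiscent of spin-wave arguments in statistical mechanics \cite{Pf}. Its cost is controlled by the temperature and its dissipation alone, which gives Theorem \ref{main3}. In Section 5 we use instead a disagreement coupling, in the spirit of \cite{vdB}, to prove Theorem \ref{mainp}. The passage from \eqref{EPi} and \eqref{Evp} to time-integrated bounds follows the pattern of \cite{KO} and of the integrated Haff's law in \cite{AL2}. Two general inequalities are proved in the Appendix.

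\section{Some preliminary results}

This section concerns stochastic hard spheres. We write $X\lesssim Y$ when $X\leq CY$ with $C$ independent of $\Lambda$, of time and of the length $L$ below. Sums over $i,j$ are over distinct particles. Since the energy does not increase, the total collision rate is bounded for each initial state, and the process is well defined.

\begin{lemme}\label{rates}
If $M<\infty$ then, for every configuration and every point $z$,
\begin{equation}\label{cover}
\sum_ig_i\,\chi(x_i-z)(1+|x_i-z|)^3\lesssim1 .
\end{equation}
Consequently
\begin{equation}\label{suma}
\sup_i\sum_ja_{ij}\lesssim1,\qquad\av{\sum_{i,j}a_{ij}(1+|x_{ij}|)^3}\lesssim1 .
\end{equation}
\end{lemme}

\begin{proof}
Divide the torus into equal cubes of diameter between $1/2$ and $1$. If the cube of $x_i$ contains $m$ particles, then $N_i\geq m/3$. The sum of the $g_i$ over one cube is therefore at most $3M$, and \eqref{cover} follows by summing over cubes. Together with $g_i\sum_j\chi(x_{ij})\leq M$, this gives \eqref{suma}.
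\end{proof}

When $e$ is drawn from a law $\nu\neq\delta_1$, the energy lost in \eqref{coll} gives
\begin{equation}\label{diss}
-\frac{\d}{\d t}\E(t)=c_\nu\av{\sum_{i,j}a_{ij}|u_{ij}|^3},\qquad c_\nu>0 .
\end{equation}

The law of the process is invariant under translations, and this allows us to localize estimates. Consider random weights $c_\alpha\geq0$ which are unchanged when the whole evolution is translated, and random points $y_\alpha,y'_\alpha$ which are translated with it. Then
$$\EE\sum_\alpha c_\alpha\mathbf 1_B(y_\alpha)=\rho|B|\av{\sum_\alpha c_\alpha}$$
for every Borel set $B$. Let $\Lambda\geq10L$, and let $\varphi$ be supported in $B_{3L}$ with $|\varphi|\leq1$ and $|\nabla\varphi|\lesssim1/L$. Averaging over the translates of $\varphi$ gives, for $r=1,2$,
\begin{equation}\label{transl}
\EE\sum_\alpha c_\alpha|\varphi(y_\alpha)-\varphi(y_\alpha')|^r\lesssim L^d\av{\sum_\alpha c_\alpha\min\Big\{1,\frac{|y_\alpha-y'_\alpha|}L\Big\}^r}.
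\end{equation}

We fix such a function $\psi\geq0$, equal to one on $B_{2L}$, and define the local momentum
$$F_L(t)=\sum_i\psi(x_i(t))\,v_i(t)\cdot\mathbf e_1 .$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{FE}
\EE|F_L(t)|\lesssim L^d\sqrt{\E(t)} .
\end{equation}

\section{Stress-based proof in the plane}

\subsection{The momentum balance}
Let $m_t$ be the first component of the momentum density. In both planar models there is a vector-valued measure $S_t$ such that
\begin{equation}\label{balance}
\int\varphi\d m_t-\int\varphi\d m_0=\int\nabla\varphi\cdot\d S_t\qquad\forall\varphi\in C^1(\T^2_\Lambda).
\end{equation}
For the Boltzmann equation, $S_t=\int_0^t\int(v\cdot\mathbf e_1)vf\d v\d s$. For hard disks, $m_t=\sum_i(v_i\cdot\mathbf e_1)\delta_{x_i}$ and
$$S_t=\sum_i\int_0^t(v_i\cdot\mathbf e_1)v_i\,\delta_{x_i}\d s+\sum_{i<j}\int_{[0,t]}(x_{ij}\cdot\mathbf e_1)\,x_{ij}\int_0^1\delta_{x_j+rx_{ij}}\d r\d\lambda_{ij}.$$
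Since $N\lesssim\Lambda^2$, in both cases the total variation norms satisfy
\begin{equation}\label{norms}
\EE\|S_t\|\lesssim\Lambda^2\,\Pi(t),\qquad\EE\|m_t\|\lesssim\Lambda^2\sqrt{\E(t)} .
\end{equation}

\subsection{Evolution of the pressure and the temperature}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $\Pi(t)$ is finite. The measure $m_0$ has the form required in Lemma \ref{CZ}. By that lemma, \eqref{balance} and \eqref{norms}, there is $c_0>0$ such that
$$\Pi(t)+2^K\sqrt{\E(t)}\geq c_0\sqrt K$$
for every integer $K\geq4$ with $2^{K+3}\leq\Lambda$. Choose $K=4+\lceil(2\Pi(t)/c_0)^2\rceil$. Then either $\Lambda<2^{K+3}$ or $2^K\sqrt{\E(t)}\geq c_0$. This proves \eqref{EPi}.

Since $\E$ does not increase, $t\,\E(t)\leq\Pi(t)$. For $t\leq\Lambda^2$, inequality \eqref{EPi} therefore gives
$$t\leq\max\{1,\Pi(t)\}\exp\big(C(1+\Pi(t)^2)\big),$$
and the second assertion follows.
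\end{proof}

In homogeneous cooling, the mean number $\mathcal N(t)$ of collisions per disk up to time $t$ grows like $\log t$. The next statement shows that a temperature of order $t^{-2}$ would require almost $t^2$ collisions.

\begin{cor}\label{count}
Consider hard disks undergoing binary collisions with constant $e<1$. Let $\theta>1$, $\theta'<\theta$ and $A>0$. If $T$ is large enough and $\Lambda^2\geq T$, the bounds $\E(t)\leq A(1+t)^{-\theta}$ and $\mathcal N(t)\leq A(1+t)^{\theta'}$ cannot both hold on $[0,T]$.
\end{cor}

\begin{proof}
A collision with impulse $\lambda$ dissipates the energy $2\frac{1-e}{1+e}\lambda^2$. By the Cauchy--Schwarz inequality, the mean impulse per disk during $[s,s']$ is at most $C\sqrt{\mathcal N(s')\E(s)}$. Summing over $[0,1]$ and the dyadic intervals, the two bounds would give $\Pi(T)\leq C$ with $C$ independent of $T$. This contradicts Theorem \ref{main2}.
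\end{proof}

\section{Proof by a local boost in dimension three}

Throughout this section the assumptions of Theorem \ref{main3} are in force. We abbreviate $\chi_{ij}=\chi(x_{ij})$.

\subsection{Pairs with small relative velocity}
A boost is easiest to detect through pairs whose relative velocity is small. The following lemma shows that such pairs are created slowly.

\begin{lemme}\label{slow}
Let $c_{ij}=c_{ji}\geq0$ depend only on the initial positions. Then
$$\av{\sum_{i,j}c_{ij}\frac{a_{ij}}{|u_{ij}|}}(t)\lesssim\av{\sum_{i,j}c_{ij}a_{ij}}(0)+\int_0^t\av{\sum_{i,j}c_{ij}a_{ij}}(s)\d s .$$
\end{lemme}

\begin{proof}
Fix $i\neq j$ and set $Z=\chi_{ij}g_j/|u_{ij}|$. During free flight $|\dot\chi_{jk}|\leq\chi_{jk}|u_{jk}|$, so that
$$\dot Z\leq\chi_{ij}g_j+Z\,\frac{g_j}{M}\sum_k\chi_{jk}|u_{jk}| .$$

The particles $j$ and $k$ collide at total rate $\frac12a_{jk}|u_{jk}|$. Given $e$, the new velocity $v'_j$ is uniformly distributed on a sphere of radius $(1+e)|u_{jk}|/4$. By Newton's theorem, the mean of $|v-y|^{-1}$ for $v$ on a sphere is at most the inverse of the radius, for every point $y$. If $k\neq i$, the mean of $|u'_{ij}|^{-1}$ is thus at most $4/|u_{jk}|$. The same bound holds for $k=i$, because $u'_{ij}$ is then uniform on a sphere of radius $(1+e)|u_{ij}|/2$.

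Collisions between $j$ and $k$ therefore contribute at most
$$2a_{jk}\chi_{ij}g_j-\tfrac12a_{jk}|u_{jk}|\,Z$$
to the generator $\mathcal LZ$. In the same way, collisions between $i$ and $k\neq j$ contribute at most $2a_{ik}\chi_{ij}g_j$. Since $a_{jk}\geq\chi_{jk}g_j$ and $M\geq2$, the negative terms absorb the variation of $g_j$. By \eqref{suma},
$$\mathcal LZ\lesssim\chi_{ij}g_j .$$

Now apply Dynkin's formula, with localization and Fatou's lemma since $Z\geq0$. Multiply by $c_{ij}$ and sum. At time zero the velocities are independent of the positions and $\EE|u_{ij}|^{-1}<\infty$, which gives the first term.
\end{proof}

\subsection{Persistence of the long waves}

\begin{propo}\label{persist}
Let $\frac12<\beta<1$ and $A>0$. There are $c,\tau_0>0$ with the following property. If $\tau\geq\tau_0$, $L=\tau^{\frac32(2-\beta)}$, $\Lambda\geq10L$ and
\begin{equation}\label{hyp}
\E(t)\leq A(1+t)^{-2\beta}\qquad\forall t\leq\tau,
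\end{equation}
then $\EE|F_L(\tau)|\geq cL^{3/2}$.
\end{propo}

\begin{proof}
Constants may depend on $A$ and $\beta$. Limits as $\tau\to\infty$ are uniform in $\Lambda$. Let $\ell_i(t)=\int_0^t|v_i|\d s$ and $D=\tau^{1-\beta}$. Minkowski's inequality and \eqref{hyp} give
\begin{equation}\label{path}
\av{\sum_i\ell_i(\tau)^2}\lesssim D^2,\qquad\text{and we note that }L=(\tau D)^{3/2}.
\end{equation}

\emph{Step 1: the boost.} A history $\omega$ consists of an initial state and of a finite list of collisions in $[0,\tau]$. Each collision is recorded by its time, its pair $i<j$ and an impulse $sn$ with $s>0$ and $n\in\mathbb S^2$. It acts by $v_i\mapsto v_i-sn$, $v_j\mapsto v_j+sn$. A history determines the trajectories.

In \eqref{coll} we may take $u_{ij}\cdot n>0$, so that $s=\frac{1+e}2u_{ij}\cdot n$. Under the law $\PP$ of the process, collisions then occur with intensity
$$r_{ij}=a_{ij}\,\mu\Big(\frac{s}{u_{ij}\cdot n}\Big)\quad\text{with respect to }\d t\d n\d s,\qquad\mu(y)=4\nu(2y-1).$$
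The function $\sqrt\mu$ is Lipschitz and supported in $[\frac12,1]$, and $\int_0^\infty\mu(s/y)\d s=2y_+$.

Let $0\leq w\leq1$ be equal to one on $B_{L/2}$ and supported in $B_L$, with $|\nabla w|\lesssim1/L$. Set
$$w_i=w(x_i(0)),\qquad w_{ij}=|w_i-w_j|,\qquad\eps=\eta L^{-3/2},$$
where $\eta\in(0,1)$ is a constant to be chosen. Let $\Phi$ be the bijection on histories which adds $\eps w_i\mathbf e_1$ to each initial velocity and keeps the list of collisions. The trajectories of $\Phi\omega$ are
$$x_i^\Phi(t)=x_i(t)+\eps t\,w_i\mathbf e_1,\qquad v_i^\Phi(t)=v_i(t)+\eps w_i\mathbf e_1 .$$
In Steps 2 and 3 we prove that, for $\eta$ small and $\tau$ large,
\begin{equation}\label{quasi}
\PP(\mathcal A)\leq\PP(\Phi\mathcal A)+\tfrac12\qquad\text{for every event }\mathcal A .
\end{equation}

\emph{Step 2: reduction to the intensities.} Under the law $\mathcal A\mapsto\PP(\Phi\mathcal A)$, the initial velocities have means $-\eps w_i\mathbf e_1$ and the intensity is $r^\Phi(\omega)=r(\Phi\omega)$. The two initial laws have relative entropy $\frac12\eps^2\,\EE\sum_iw_i^2\lesssim\eta^2$. Their total variation distance is thus $O(\eta)$, by Pinsker's inequality.

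To change the intensity we use Lemma \ref{hell}. Its boundedness assumption is met by setting both intensities to zero above an energy level which neither law reaches from the given initial state. We obtain
$$\PP(\mathcal A)\leq\PP(\Phi\mathcal A)+C\eta+3(\EE h)^{1/3},\qquad h=\frac12\int_0^\tau\sum_{i<j}\iint\Big(\sqrt{r_{ij}}-\sqrt{r_{ij}^\Phi}\Big)^2\d n\d s\d t .$$

The boost changes $|x_{ij}|$ by at most $\eps t\,w_{ij}\leq1$. Since $\log\chi$ is Lipschitz, $a_{ij}^\Phi$ is comparable to $a_{ij}$, and
$$|a_{ij}^\Phi-a_{ij}|\lesssim\eps t\,a_{ij}(w_{ij}+\bar w_i+\bar w_j),\qquad\bar w_i^2=g_i\sum_k\chi_{ik}w_{ik}^2 .$$
Here we used the Cauchy--Schwarz inequality and $g_iN_i\leq M$.

For the dependence on velocities, we claim that
$$\int_0^\infty\Big(\sqrt{\mu(s/y)}-\sqrt{\mu(s/y')}\Big)^2\d s\lesssim\frac{|y-y'|^2}{|y|+|y-y'|}.$$
If $|y-y'|\geq|y|/2$, the integral is at most $2y_++2y'_+$. Otherwise it vanishes unless $y>0$. In that case the integrand is $O(|y-y'|^2/y^2)$ on an interval of length $O(y)$. This proves the claim.

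We take $y=u_{ij}\cdot n$ and $y'=u^\Phi_{ij}\cdot n$, so that $|y-y'|\leq\Delta:=\eps w_{ij}$. Integrating in $n$ gives at most a constant times
$$\frac{\Delta^2}{|u_{ij}|}\log\Big(1+\frac{|u_{ij}|}\Delta\Big)\leq\log(1+\eps^{-2})\Big(\frac{\Delta^2}{|u_{ij}|}+\eps^2\Delta\Big).$$
For the last inequality, distinguish whether $|u_{ij}|/\Delta$ is smaller or larger than $\eps^{-2}$, and use that $\log(1+x)/x$ decreases. Once $\eta$ is fixed, $\log(1+\eps^{-2})\lesssim\log L$ for large $\tau$. Hence $h\lesssim h_1+h_2+h_3$, where
\begin{gather*}
h_1=\eps^2\int_0^\tau t^2\sum_{i,j}a_{ij}|u_{ij}|(w_{ij}^2+\bar w_i^2)\d t,\\
h_2=\eps^2\log L\int_0^\tau\sum_{i,j}\frac{a_{ij}w_{ij}^2}{|u_{ij}|}\d t,\qquad h_3=\eps^3\log L\int_0^\tau\sum_{i,j}a_{ij}w_{ij}\d t .
\end{gather*}

\emph{Step 3: the cost of the boost.} Define
$$\delta_{ij}=\min\Big\{1,\frac{|x_{ij}(0)|}L\Big\},\qquad\Theta_{ij}^2=\delta_{ij}^2+g_i\sum_k\chi_{ik}\delta_{ik}^2 .$$
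Then $\Theta_{ij}\lesssim1$ and $\delta_{ij}\leq(\ell_i(t)+\ell_j(t)+|x_{ij}(t)|)/L$. By \eqref{suma} and \eqref{path}, for $t\leq\tau$,
\begin{equation}\label{Theta}
\av{\sum_{i,j}a_{ij}\Theta_{ij}^3}\lesssim\av{\sum_{i,j}a_{ij}\Theta_{ij}^2}\lesssim\av{\sum_{i,j}a_{ij}\delta_{ij}^2}\lesssim\frac{D^2}{L^2}.
\end{equation}
Moreover \eqref{diss}, \eqref{hyp} and an integration by parts give
$$\int_0^\tau t^6\av{\sum_{i,j}a_{ij}|u_{ij}|^3}\d t\lesssim\int_0^\tau t^5\E(t)\d t\lesssim\tau^4D^2 .$$
We apply \eqref{transl} to $w$, recall that $\eps^2L^3=\eta^2$, and use H\"older's inequality:
$$\EE h_1\lesssim\eta^2\int_0^\tau t^2\av{\sum_{i,j}a_{ij}|u_{ij}|\Theta_{ij}^2}\d t\lesssim\eta^2(\tau^4D^2)^{1/3}\Big(\frac{\tau D^2}{L^2}\Big)^{2/3}=\eta^2 .$$
Next, \eqref{transl}, Lemma \ref{slow} with $c_{ij}=\delta_{ij}^2$, and \eqref{Theta} give
$$\EE h_2\lesssim\frac{\tau^2D^2}{L^2}\log L=L^{-2/3}\log L\longrightarrow0 .$$
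Finally $w_{ij}\leq w_i+w_j$, so $\EE h_3\lesssim\eps^3L^3\tau\log L\to0$. Choosing $\eta$ small, and then $\tau$ large, proves \eqref{quasi}.

\emph{Step 4: the effect of the boost.} Write $F=F_L(\tau)$. With all quantities taken at time $\tau$,
$$F(\Phi\omega)-F(\omega)=\eps\sum_i\psi(x_i^\Phi)w_i+\sum_i\big(\psi(x_i^\Phi)-\psi(x_i)\big)v_i\cdot\mathbf e_1 .$$
The first sum is at least the number of particles which start in $B_{L/2}$ and satisfy $\ell_i(\tau)\leq L/2$. By \eqref{path}, this number exceeds $\frac12\rho|B_{L/2}|$ with probability tending to one. The absolute value of the second sum has expectation at most
$$C\,\frac{\eps\tau}L\,L^3\sqrt{\E(\tau)}\lesssim\eps L^2D=o(\eps L^3).$$
There is therefore $c_1>0$ such that the event $\mathcal H=\{F\circ\Phi-F>2c_1L^{3/2}\}$ has probability at least $9/10$ for large $\tau$.

Let $\mathcal G=\{|F|\leq c_1L^{3/2}\}$. Then $\Phi(\mathcal G\cap\mathcal H)\subset\mathcal G^c$, and \eqref{quasi} gives
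$$\tfrac9{10}-\PP(\mathcal G^c)\leq\PP(\mathcal G\cap\mathcal H)\leq\PP(\mathcal G^c)+\tfrac12 .$$
Thus $\PP(\mathcal G^c)\geq1/5$, which proves the proposition.
\end{proof}

\subsection{The late stress and the failure of Haff's law}

\begin{proof}[Proof of Theorem \ref{main3}]
It suffices to treat $\theta=2\beta$ with $\frac{10}{11}<\beta<1$. Let $\tau$ and $L$ be as in Proposition \ref{persist}. Let $\Lambda\geq T\geq10L$, and suppose that $\E(t)\leq A(1+t)^{-2\beta}$ on $[0,T]$.

A collision between $i$ and $j$ changes $F_L$ by at most $|u_{ij}|\,|\psi(x_i)-\psi(x_j)|$. Adding the contribution of free flight and using \eqref{transl}, we get
$$\EE|F_L(T)-F_L(\tau)|\lesssim L^2\int_\tau^T\Big(\E(t)+\av{\sum_{i,j}a_{ij}|x_{ij}||u_{ij}|^2}\Big)\d t .$$
By H\"older's inequality, \eqref{suma} and \eqref{diss}, the integral of the second term over $[t,2t]\cap[0,T]$ is at most
$$C\,\E(t)^{2/3}t^{1/3}\lesssim t^{(1-4\beta)/3}\leq t^{1-2\beta}.$$
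Summing over dyadic intervals gives $\EE|F_L(T)-F_L(\tau)|\lesssim L^2\tau^{1-2\beta}$. Proposition \ref{persist} and \eqref{FE} now yield
$$1\lesssim L^{1/2}\tau^{1-2\beta}+L^{3/2}T^{-\beta}=\tau^{\frac{10-11\beta}4}+L^{3/2}T^{-\beta}.$$
This is false if $\tau$, and then $T$, are chosen large enough. Neither choice depends on $\Lambda$.
\end{proof}

\section{The cooling rate of the higher moments}

We now work under the assumptions of Theorem \ref{mainp} and set $I(t)=1+\int_0^t\mathbf v_p(s)\d s$.

\subsection{The range of influence}

\begin{propo}\label{range}
There are $c,C_1>0$ such that $\EE|F_L(\tau)|\geq cL^{d/2}$ whenever $L\geq(C_1I(\tau))^\kappa$ and $\Lambda\geq10L$.
\end{propo}

\begin{proof}
We couple two copies of the process, marking the second with a tilde. They have the same initial state, except that the velocities of the particles in $B_L$ are sampled independently. These particles are declared infected. Healthy particles will have the same state in both copies.

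A healthy pair collides in both copies, with the same $n$ and $e$, at the smaller of its two rates. It collides in one copy only at the excess rate, and then both particles become infected. Any other pair collides independently in the two copies, and a healthy particle which takes part becomes infected. Infection is permanent. Each copy has the law of the original process.

Let $\mathcal Z(t)$ be the list of the positions of the infected particles in both copies. Let $\sigma$ be the first time at which one of them is outside the open ball $B_{2L}$. Let $V(t)$ be the largest speed in $B_{5L}$ in either copy. Let $N_*(t)$ be the largest number of particles of one copy in a unit ball centred in $B_{2L}$. Set
$$\Gamma=V\quad\text{if }M<\infty,\qquad\Gamma=(1+N_*)V\quad\text{if }M=\infty .$$

\emph{Step 1: the spread of the infection.} Before $\sigma$, each infection can be attributed to a point $z\in\mathcal Z$ within distance two, in such a way that the rate attributed to each $z$ is $O(\Gamma)$.

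For collisions with the particle located at $z$, this follows from \eqref{suma} if $M<\infty$, and from $a_{ij}=2\chi(x_{ij})$ if $M=\infty$. Excess collisions of healthy pairs occur only if $M<\infty$. For a healthy particle $i$,
$$|g_i-\tilde g_i|=\tilde g_i\,\frac{|N_i-\tilde N_i|}{M+N_i}\leq\frac{\tilde g_i}{M+N_i}\sum_{z\in\mathcal Z}\chi(x_i-z).$$
Summing over its at most $N_i$ healthy neighbours, and then over $i$, the excess rate attributed to $z$ is at most $CV\sum_i\tilde g_i\chi(\tilde x_i-z)$. This is $O(V)$ by \eqref{cover}.

It follows that $W=\sum_{z\in\mathcal Z}\exp|z|$ satisfies $\mathcal LW\leq C_2\Gamma W$ before $\sigma$, free flight included. Hence $W(t)\exp(-C_2\int_0^t\Gamma)$, stopped at $\sigma$, is a supermartingale. Since $\EE W(0)\lesssim L^d\exp(L)$ and $W(\sigma)\geq\exp(2L)$,
\begin{equation}\label{super}
\PP\Big(\sigma\leq\tau,\ C_2\int_0^\tau\Gamma\d t\leq\frac L2\Big)\lesssim L^d\exp(-L/2).
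\end{equation}

\emph{Step 2: the size of $\Gamma$.} Bounding a maximum by an $\ell^p$ norm gives $\EE V(t)\lesssim L^{d/p}\mathbf v_p(t)$. Let $R=c_1L^{1/q}$, where $c_1\in(0,1)$ is a small constant. Then
$$\PP\Big(\int_0^\tau V\d t>R\Big)\lesssim\frac{I(\tau)}{c_1L^{1/\kappa}}\leq\frac1{c_1C_1}.$$
Assume that $\int_0^\tau V\d t\leq R$. If $M<\infty$, then $\int_0^\tau\Gamma\d t\leq c_1L$.

If $M=\infty$, follow backward in time a particle which is in $B_{2L+1}$ at some time $t\leq\tau$. It cannot leave $B_{5L}$, so it has travelled a distance at most $R$. Thus $N_*$ is bounded by the largest number of initial points in a ball of radius $R+1$ centred in $B_{2L}$. By the exponential tail of the Poisson law and a union bound, this number is at most $CR^d$ with probability tending to one as $L\to\infty$, with $C$ independent of $c_1$. In that case $\int_0^\tau\Gamma\d t\lesssim R^{d+1}\leq c_1L$.

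We choose $c_1$ small and then $C_1$ large, which also makes $L$ large. In both cases \eqref{super} gives $\PP(\sigma\leq\tau)\leq1/4$.

\emph{Step 3: conclusion.} On $\{\sigma>\tau\}$ the two copies differ only through particles on which $\psi=1$. By conservation of momentum,
$$F_L(\tau)-\tilde F_L(\tau)=\sum_i\big(v_i(\tau)-\tilde v_i(\tau)\big)\cdot\mathbf e_1=\sum_{x_i(0)\in B_L}\big(v_i(0)-\tilde v_i(0)\big)\cdot\mathbf e_1 .$$
Given the positions, the last sum is a centred Gaussian variable whose variance is twice the number of initial points in $B_L$. For some $c_2>0$, its absolute value exceeds $c_2L^{d/2}$ with probability at least $3/4$. Therefore $2\,\EE|F_L(\tau)|\geq\frac12c_2L^{d/2}$.
\end{proof}

\subsection{An integrated cooling law}

\begin{proof}[Proof of Theorem \ref{mainp}]
We may assume that $I(t)$ is finite. Take $L=(C_1I(t))^\kappa$. Either $\Lambda<10L$, or Proposition \ref{range} and \eqref{FE} give $\E(t)\gtrsim L^{-d}$. This is \eqref{Evp}.

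Now let $\Lambda\geq t$. If $cI(t)^{-d\kappa}\leq\Lambda^{-d}$, then $I(t)\gtrsim t^{1/\kappa}$. This suffices, because $1/\kappa\geq2/(2+d\kappa)$. Otherwise, since $I$ is nondecreasing, \eqref{Evp} gives
$$I'(s)=\mathbf v_p(s)\geq\sqrt{\E(s)}\gtrsim I(s)^{-d\kappa/2}\qquad\text{for a.e. }s\leq t .$$
Integrating, $I(t)\gtrsim t^{2/(2+d\kappa)}$, and \eqref{intvp} follows.
\end{proof}

\section*{Appendix: Two general inequalities}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The first inequality bounds from below the flux needed to remove a planar white noise. It is a variant of the lower bound in \cite{AKT}.

We use the Calder\'on--Zygmund theorem \cite[Chapter II]{St} in the following form. If $J\in C_c^\infty(\R^2)$ satisfies $|\widehat J|\leq C$ and $|\nabla J(x)|\leq C|x|^{-3}$, then $|\{|J*S|>\lambda\}|\leq C'\|S\|/\lambda$ for every finite measure $S$ and every $\lambda>0$, with $C'$ depending only on $C$.

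\begin{lemmeA}\label{CZ}
Let $x_1,\dots,x_N\in\T^2_\Lambda$ have mutual distances at least one, with $N\geq\rho\Lambda^2$. Let $\zeta$ be a probability measure supported in $B_1$. Let $\xi_i$ be independent, identically distributed, centred variables with $0<\EE\xi_i^4<\infty$, and set $m_0=\sum_i\xi_i\,\zeta(\cdot-x_i)$. If $m$ and $S$ are random measures with $m-m_0=-\operatorname{div}S$, then
$$\EE\|S\|+2^K\,\EE\|m\|\geq c\sqrt K\,\Lambda^2$$
for every integer $K\geq4$ with $2^{K+3}\leq\Lambda$. The constant $c>0$ depends only on $\rho$ and on the law of $\xi_i$.
\end{lemmeA}

\begin{proof}
Let $\varphi\geq0$ be smooth, equal to one on $B_{1/2}$ and supported in $B_1$. Set
$$k(x)=\sum_{j=0}^{K-1}2^{-j}\varphi(2^{-j}x).$$
Then
$$\|k\|_{L^1}\lesssim2^K,\qquad k*\zeta\lesssim\frac{\mathbf 1_{B_{2^K}}(x)}{1+|x|},\qquad\|k*\zeta\|^2_{L^2}\gtrsim K .$$
The last bound holds because each term with $j\geq3$, after convolution with $\zeta$, is at least $2^{-j}$ on $B_{2^{j-2}}$.

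Let $X$ be uniform on the torus and independent of everything else, and set $Y=k*m_0(X)$. Then $\EE Y^2\gtrsim K$. Since the points are separated, $\sum_i(k*\zeta)(x-x_i)^2\lesssim K$ for all $x$, so that $\EE Y^4\lesssim K^2$. By the Paley--Zygmund inequality, $\PP(|Y|>2c_1\sqrt K)\geq c_1$ for some $c_1>0$.

On the other hand, $k*m_0=k*m+\sum_l\partial_lk*S_l$. The Fourier transform of $\partial_lk$ is $\sum_j\widehat{\partial_l\varphi}(2^j\,\cdot)$, which is bounded uniformly in $K$. Also $|\nabla^2k(x)|\lesssim|x|^{-3}$. We apply the Calder\'on--Zygmund theorem to nine periods of $S$, and Markov's inequality to $k*m$. This gives
$$c_1\leq\PP(|Y|>2c_1\sqrt K)\lesssim\frac{2^K\,\EE\|m\|+\EE\|S\|}{\sqrt K\,\Lambda^2}.\qedhere$$
\end{proof}

The second inequality is a standard consequence of the theory of Hellinger processes \cite[Chapters IV--V]{JS}. We include the short proof.

\begin{lemmeA}\label{hell}
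Let $\PP$ and $\QQ$ be the laws of two marked point processes on $[0,\tau]$, with the same initial law and with predictable intensities $r$ and $r'$. Assume that the total rates are bounded for each initial state. Let $h_t$ be the integral of $\frac12(\sqrt r-\sqrt{r'})^2$ over the marks and over $[0,t]$. Then, for every event $\mathcal A$,
$$\PP(\mathcal A)\leq\QQ(\mathcal A)+3(\EE_\PP h_\tau)^{1/3}.$$
\end{lemmeA}

\begin{proof}
Fix $b>0$. Let $r''$ be equal to $r'$ while $h_t<b$, and to $r$ afterwards. Let $\QQ'$ be the corresponding law. It coincides with $\QQ$ on $\{h_\tau<b\}$.

Given the initial state, the density of a list of events is the product of the intensities at those events, multiplied by the exponential of minus the integrated total rate. The geometric mean of the densities of $\PP$ and $\QQ'$ is therefore $\exp(-\min\{h_\tau,b\})$ times the probability density associated with the intensity $\sqrt{rr''}$. Its integral is at least $\exp(-b)$. Hence the total variation distance between $\PP$ and $\QQ'$ is at most $\sqrt{1-\exp(-2b)}\leq\sqrt{2b}$, and
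$$\PP(\mathcal A)\leq\PP(\mathcal A\cap\{h_\tau<b\})+\PP(h_\tau\geq b)\leq\QQ(\mathcal A)+\sqrt{2b}+\frac{\EE_\PP h_\tau}b .$$
Take $b=(\EE_\PP h_\tau)^{2/3}$, or let $b\to0$ if this number is zero.
\end{proof}

\end{document}
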